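\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*\ev{\mathsf{ev}}
\newcommand*\ST{\mathsf{ST}}
\newcommand*\evord{\dashrightarrow}
\newcommand*\sem[1]{\llbracket #1\rrbracket}
\newcommand*\starter[2]{{}_{#2}{\uparrow}#1}
\newcommand*\terminator[2]{#1{\downarrow}_{#2}}
\newcommand*\past{\mathord{\Downarrow}}
\newcommand*\cell{\mathsf{cell}}
\newcommand*\last{\mathsf{last}}
\newcommand*\Vis{\mathsf{Vis}}
\newcommand*\hd{\mathsf{hd}}
\newcommand*\tbl{\mathsf{tab}}
\newcommand*\rec{\mathsf{rec}}
\newcommand*\loc{\mathsf{loc}}
\newcommand*\nil{\mathsf{nil}}
\newcommand*\pre[1]{{}^\bullet #1}

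\title{Finite Higher-Dimensional Automata Are\\ Safe Petri Nets up to ST-Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-dimensional automata (HDAs) owe their place in concurrency theory to van Glabbeek's result that Petri nets embed into them, and that the embedding is strict. The language theory of HDAs observes how events overlap in time, and the branching-time equivalence based on the same observations is ST-bisimilarity.

We show that at this level the embedding has a converse. Every finite HDA is ST-bisimilar to a finite labelled $1$-safe Petri net without silent transitions, and in each fixed dimension the net can be built in polynomial time. We determine exactly how far this extends in the spectrum from ST-bisimilarity to hereditary history-preserving bisimilarity. We deduce that synthesis of safe nets up to bisimilarity is decidable for partial HDAs, relational HDAs and ST-automata, and that Thiagarajan's conjecture on regular event structures, which fails up to isomorphism, holds up to ST-bisimilarity.
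\end{abstract}

\section{Introduction}

Higher-dimensional automata (HDAs) now have a language theory resembling that of finite automata, with theorems of Kleene, Myhill-Nerode, B\"uchi and McNaughton-Papert type \cite{FJSZ24,FZ24,ABCFFZ25,ELZ26}. A recurring question in this development is what the model can express that other models cannot.

In \cite{vG06}, van Glabbeek translates Petri nets and event structures into HDAs and shows that HDAs are strictly more expressive. The translation of nets is revisited in \cite{ABFHS25}. The gap is widest for \emph{safe} nets. There, independence is a fixed binary relation on transitions, whereas in an HDA it may vary from state to state and need not be determined by pairs of events.

In \cite{BDFZ26}, Bazille, Dubut, Fahrenberg and Ziemia\'nski organize the models \emph{above} HDAs, from HDAs with interfaces over partial and relational HDAs to ST-automata. They prove that these define only two classes of languages. This leaves two questions: how far \emph{below} HDAs does the collapse extend, and what remains of it in branching time?

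Several results lead back to safe nets. The model for them is Zielonka's theorem \cite{Zie87}, which distributes regular trace languages. Kuske and Morin \cite{KM00} use it to describe the languages of finite step transition systems by labelled safe nets, and Best and Wimmel \cite{BW00} turn bounded nets into safe nets with the same pomsets. These are linear-time results. Closest to ours is Vogler's \cite{Vog99}, which implements asynchronous transition systems by safe nets up to a weak form of ST-bisimilarity. His systems are deterministic and have a fixed independence relation, and his nets use silent transitions. Region-based translations from HDAs to nets \cite{Bad96,GM10} do not preserve the behaviour of arbitrary HDAs.

There is also an obstruction. Thiagarajan \cite{Thi02} conjectured that every regular event structure is the unfolding of a finite safe net. Chalopin and Chepoi \cite{CC20} refuted this with a counterexample generated by a finite square complex. Thus already in dimension two, a finite geometric description need not come from a finite net.

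\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[x=3.1cm, >=stealth, font=\small]
    \node (s) at (0,0) {safe nets};
    \node (b) at (.95,0) {bounded nets};
    \node (h) at (1.85,0) {HDA};
    \node (p) at (2.8,0) {pHDA, rHDA};
    \node (a) at (3.95,0) {ST-automata};
    \path[->] (s) edge (b) (b) edge (h) (h) edge (p) (p) edge (a);
    \path[->, dashed] (h) edge[bend right=22] node[above] {always (Thm.~\ref{th:main})} (s);
    \path[->, dashed] (a) edge[bend left=12] node[below] {decidable (Thm.~\ref{th:synth})} (s);
  \end{tikzpicture}
  \caption{Finite models. Full arrows are known translations, dashed arrows the translations up to bisimilarity given here.}
  \label{fig:models}
\end{figure}

In this paper we prove that \emph{every finite HDA is ST-bisimilar to a finite labelled safe net} (Theorem~\ref{th:main}). The HDA may be nondeterministic and have loops and autoconcurrency. The net has no silent transitions, recognizes the same ipomsets, and has polynomial size if the dimension is fixed.

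We also locate the limit of this collapse. Zouari, van Glabbeek and Ziemia\'nski \cite{ZGZ26} define sixteen notions of bisimulation, ranging from ST- to hereditary history-preserving, by choosing among four transfer conditions. The collapse holds precisely when one particular condition is absent (Theorem~\ref{th:sharp}). Finally, we decide which finite ST-automata, and hence which objects in the spectrum of \cite{BDFZ26}, are bisimilar to safe nets (Theorem~\ref{th:synth}), and we prove Thiagarajan's conjecture up to ST-bisimilarity (Corollary~\ref{co:thia}). See Fig.~\ref{fig:models}.

The proof is self-contained, but borrows two ideas. In Section~\ref{se:traces} we obtain a finite alphabet by naming events with truncated terms and fresh colours. This is inspired by finite covers in database theory and guarded logic \cite{Ros11,BGO14,HO03}. In Section~\ref{se:nets} we adapt the bounded time-stamps from proofs of Zielonka's theorem \cite{Zie87,CMZ93,MS97}.

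\section{HDAs and Petri Nets}

\subsection{HDAs and ST-Automata}

We use the notation of \cite{BDFZ26} and write $\#S$ for the cardinality of a set $S$. Fix a finite alphabet $\Sigma$. A \emph{conclist} is a finite $\Sigma$-labelled set with a strict total order $\evord$, the event order. Isomorphic conclists are identified along their unique isomorphism.

A \emph{precubical set} is a set $X$ of cells, each with a conclist $\ev(x)$, together with faces $\delta_{A,B}(x)\in X$ for all disjoint $A,B\subseteq\ev(x)$, such that
\[
  \ev(\delta_{A,B}(x))=\ev(x)\setminus(A\cup B),\qquad
  \delta_{\emptyset,\emptyset}(x)=x,\qquad
  \delta_{A',B'}\delta_{A,B}=\delta_{A\cup A',B\cup B'}.
\]
In $\delta_{A,B}(x)$ the events in $A$ have not started and those in $B$ have terminated. Put $\delta^0_A=\delta_{A,\emptyset}$ and $\delta^1_B=\delta_{\emptyset,B}$. The dimension of $x$ is $\#\ev(x)$, and \emph{vertices} are cells of dimension $0$. An \emph{HDA} is a precubical set with sets $\bot$ and $\top$ of initial and accepting cells. It is \emph{pointed} if $\bot$ consists of a single vertex.

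For a conclist $U$ and $\emptyset\ne A\subseteq U$, the \emph{starter} $\starter UA$ leads from $U\setminus A$ to $U$, and the \emph{terminator} $\terminator UA$ leads from $U$ to $U\setminus A$. An \emph{ST-automaton} is a possibly infinite automaton whose states $q$ carry conclists $\ev(q)$, and whose transitions carry starters or terminators leading from the conclist of the source to that of the target. Transitions labelled by identities are omitted throughout. The ST-automaton $\ST(X)$ of an HDA has the cells as states and transitions
\[
  \delta^0_A(x)\xrightarrow{\starter{\ev(x)}{A}}x\quad\text{(upsteps)},\qquad
  x\xrightarrow{\terminator{\ev(x)}{A}}\delta^1_A(x)\quad\text{(downsteps)}.
\]
All variants of HDAs in \cite{BDFZ26} have such an operational semantics. The \emph{language} of an ST-automaton or HDA consists of the interval pomsets with interfaces (ipomsets) obtained by gluing the labels along accepting paths. We will not need the details of gluing.

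\subsection{Bisimulations}

A \emph{bisimulation} of ST-automata is a strong bisimulation of the underlying labelled transition systems in which related states have the same conclist and agree on acceptance. Two ST-automata are \emph{bisimilar} if some bisimulation relates each initial state of either one to an initial state of the other. We apply this to HDAs via $\ST$. Bisimilar automata have the same language.

The classical equivalences of pointed HDAs \cite{GV87,vG06,ZGZ26} ignore event order and acceptance. They are defined on paths from the initial vertex in which every step starts or terminates one event. The \emph{ST-trace} of such a path lists the starts and terminations with their labels, and links each termination to its start. An \emph{ST-bisimulation} is a relation between paths which relates the two constant paths, only relates paths with equal ST-traces, and is a bisimulation for path extension. Bisimilar pointed HDAs are ST-bisimilar: relate paths which have the same labels and end in bisimilar cells.

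Following \cite{ZGZ26}, consider paths $\alpha$ and $\beta$ which agree except that steps $\ell$ and $\ell+1$ are performed in opposite orders, through possibly different intermediate cells. Write $\alpha\simeq^\ell\beta$ if these are two upsteps or two downsteps. Write $\alpha\sqsubseteq^\ell\beta$, or $\beta\sqsupseteq^\ell\alpha$, if $\alpha$ terminates one event and then starts another, whereas $\beta$ lets them overlap. Let $\hookleftarrow$ relate a path to its prefixes. For
\[
  I\subseteq\{\sqsubseteq,\sqsupseteq,\simeq,\hookleftarrow\},
\]
an \emph{$I$-bisimulation} is an ST-bisimulation which is also a bisimulation for the relations in $I$, for each $\ell$ separately. Thus $I=\emptyset$ gives ST-bisimilarity, $I=\{\sqsubseteq,\sqsupseteq,\simeq\}$ gives history-preserving bisimilarity, and the full set gives its hereditary version.

A \emph{precubical map} is a function which preserves $\ev$ and commutes with faces. The next notion goes back to \cite{Fah05}.

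\begin{definition}
  A precubical map $p:Y\to X$ is \emph{open} if, whenever $\delta^0_A(x')=p(y)$, there is $y'\in Y$ with $p(y')=x'$ and $\delta^0_A(y')=y$. It is an \emph{open map of HDAs} if in addition $p(\bot_Y)=\bot_X$ and $\top_Y=p^{-1}(\top_X)$.
\end{definition}

By induction on $\#A$, it suffices to check openness for singletons $A$.

\begin{lemma}\label{le:open}
  If $p:Y\to X$ is an open map of HDAs, then $Y$ and $X$ are bisimilar. If they are pointed, then they are also $\{\sqsupseteq,\simeq,\hookleftarrow\}$-bisimilar.
\end{lemma}

\begin{proof}
  The map $p$ preserves steps. Downsteps from $p(y)$ lift to $y$ because $p$ commutes with faces, and upsteps lift by openness. So the graph of $p$ is a bisimulation.

  For the second claim, relate each path $\alpha$ to $p(\alpha)$. This preserves ST-traces and is a bisimulation for extension and for $\hookleftarrow$. Whether a path has a successor under $\simeq^\ell$ or $\sqsupseteq^\ell$ depends only on its labels. If it has one, then the successor is unique, and its new cell is a prescribed face of one of the two neighbouring cells. Hence taking successors commutes with $p$.
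\end{proof}

\subsection{Safe Nets}

A \emph{net} $N$ has a set of places, a set $T$ of transitions, a labelling $\lambda:T\to\Sigma$, and a set of initial markings. Each $\tau\in T$ has a non-empty set $\pre\tau$ of preplaces and a set $\tau^\bullet$ of postplaces. The net is \emph{safe} if no reachable marking has two tokens in one place, so that reachable markings are sets. A \emph{step} at such a marking $\mu$ is a finite set $U\subseteq T$ whose presets are pairwise disjoint and contained in $\mu$.

We equip safe nets with an \emph{event order}: a relation $\evord$ on $T$ which restricts to a strict total order on every step at a reachable marking. Any total order on $T$ is one. The precubical set $\sem N$, cf.~\cite{vG06,ABFHS25}, has as cells the pairs $(\mu,U)$ of a reachable marking and a step at it, with
\[
  \ev(\mu,U)=(U,{\evord},\lambda),\qquad
  \delta_{A,B}(\mu,U)=\bigl((\mu\setminus\pre B)\cup B^\bullet,\;U\setminus(A\cup B)\bigr).
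\]
A choice of initial and accepting cells makes $\sem N$ an HDA. Unless stated otherwise, the initial cells are the initial markings. We call $N$ \emph{pointed} if it has exactly one initial marking.

The event order has no influence on firing. Paths of a pointed net, their ST-traces, and the four relations above are all described by sequences of starts and terminations of transitions. So $I$-bisimilarity does not depend on the event order. By \cite{Kahl21}, we could equally use the symmetric version of $\sem N$ in which each step occurs in all orders.

\subsection{Traces}

Let $\Gamma$ be a finite set of letters with a symmetric and irreflexive \emph{independence} relation. Letters which are not independent are \emph{dependent}. A \emph{trace} is a finite $\Gamma$-labelled poset, up to isomorphism, in which events with dependent letters are comparable, and the letter of each event is dependent with those of its immediate predecessors. We freely apply notation for letters to the events which carry them.

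A \emph{prefix} is a downward closed subset. We write $\max t$ for the set of maximal events of $t$ and $\past g=\{h\mid h<g\}$ for the strict past of $g$. The trace $te$ is obtained from $t$ by adding an event labelled $e$ above all events dependent with $e$. For a set $U$ of pairwise independent letters, $tU$ is obtained by adding them in any order.

\section{Example}

This section illustrates the difficulty and is not used in the proofs.

Let $X$ be the boundary of the cube on $a$, $b$ and $c$. Any two actions may overlap, but not all three. In a safe net, transitions which pairwise form steps also form a step together, so one transition per label is not enough. The initial behaviour of $X$ can be matched with six transitions
\[
  a_1,\ b_1,\ c_1,\ a_2,\ b_2,\ c_2,
\]
arranged in a hexagon and in conflict unless they are adjacent. Whichever starts first can be joined by either of the two other actions, and then the third is blocked. (Duplicating events to obtain binary conflict is known for event structures \cite{GV03}.) If $a_1$ terminates while $b_1$ is running, then $c$ must become possible again. So we add another copy of $c$, caused by $a_1$ and concurrent with $b_1$.

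This suggests a recipe. Whenever $X$ can start an event and the net cannot, add a transition which is concurrent with the running transitions, its \emph{parents}, and dependent with all others. But a net cannot enforce overlap, so the new transition may also fire when its parents have not started. That creates new situations which call for new transitions, and the recipe need not terminate even if $X$ is acyclic.

We therefore have to reuse transitions. The danger is that two transitions made for different purposes become concurrent, so that the net acquires a square which has no counterpart in $X$. The next section shows how to avoid this.

\section{From HDAs to Traces}\label{se:traces}

Fix a finite precubical set $X$ of dimension at most $d\ge1$ and a vertex $v\in X$. We construct a finite alphabet and a set of \emph{good} traces over it, and we show that these simulate $X$ from $v$.

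Let $C=\{1,\dotsc,4d^3\}$ be a set of \emph{colours}. A \emph{coloured cell} $x$ is a cell of $X$ with an injection $\ev(x)\to C$, not necessarily monotone. We name the events of $x$ by their colours and write $|x|\subseteq C$ for the set of these. Faces inherit colours. For disjoint $A,B\subseteq|x|$ let
\[
  x\langle A,B\rangle=\delta_{|x|\setminus(A\cup B),\,B}(x).
\]
This is the face in which $A$ is running, $B$ has terminated, and nothing else has started.

\begin{definition}
  A \emph{tag} is a tuple $k=(x_k,i_k,R_k,F_k)$ of a coloured cell $x_k$, a colour $i_k\in|x_k|$, and sets $R_k,F_k\subseteq C$ such that
  \[
    R_k\cap|x_k|=\emptyset,\qquad R_k\cup|x_k|\subseteq F_k,\qquad \#F_k\le 2d^2.
  \]
  We call $i_k$ the colour of $k$. A \emph{letter} $e=(k_e,\Pi_e)$ consists of a tag $k_e=(x_e,i_e,R_e,F_e)$ and a set $\Pi_e$ of tags of pairwise different colours such that for all $k\in\Pi_e$,
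  \begin{itemize}
  \item[(a)] $i_k\in|x_e|$ and $|x_k|\subseteq F_e$;
  \item[(b)] $i_e\notin F_k$ and $R_k\cap|x_e|=\emptyset$.
  \end{itemize}
  Let $\Gamma$ be the set of letters. We write $f\to e$ if $k_f\in\Pi_e$, and we call $e$ and $f$ \emph{independent} if $f\to e$ or $e\to f$.
\end{definition}

Informally, $e$ starts the event $i_e$ of the cell $x_e$. The set $\Pi_e$ describes its parents, $R_e$ holds the colours of its immediate causes, and $F_e$ holds the colours forbidden to its children. A letter records only the tags of its parents, so $\Gamma$ is finite. By (a) and (b), the colours of $\Pi_e$ lie in $|x_e|\setminus\{i_e\}$, hence $\#\Pi_e\le d-1$.

For a set $K$ of tags, letters or events, let $i(K)$ be the set of their colours. For letters or events, let $\hat K$ be the set of their tags.

\begin{lemma}\label{le:letters}
  \begin{enumerate}
  \item If $f\to e$, then $i_f\in|x_e|$ and $i_e\notin|x_f|$. In particular, $\to$ is asymmetric, and letters of the same colour are dependent.
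  \item If $e$ and $f$ are equal or independent, then $i_f\notin R_e$.
  \item A set of pairwise independent letters is totally ordered by $\to$ and has at most $d$ elements.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Claim (1) follows from (a), (b) and $|x_f|\subseteq F_f$.

  For (2), if $f=e$ or $f\to e$, then $i_f$ lies in $|x_e|$, which is disjoint from $R_e$. If $e\to f$, then $R_e\cap|x_f|=\emptyset$ by (b).

  For (3), suppose $g\to f\to e$. Then $|x_g|\subseteq F_f$ by (a) and $i_e\notin F_f$ by (b), so $e\not\to g$. On a pairwise independent set, $\to$ is thus a tournament without $3$-cycles, that is, a total order. By (1), the colours of its elements are distinct and all occur in the cell of the greatest one.
\end{proof}

Next we express that a letter agrees with its causes. For sets $M$ and $K$ of tags put
\begin{equation}\label{eq:L}
  L=K\cup\{g\in M\mid i_g\notin R_k\text{ for all }k\in K\}
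\end{equation}
and define a coloured cell
\[
  \Phi(M,K)=
  \begin{cases}
    v & \text{if $L=\emptyset$},\\
    x_\ell\langle i(K),\,i(L)\setminus i(K)\rangle & \text{if $\ell$ is the only element of $L$ with $i(L)\subseteq|x_\ell|$}.
  \end{cases}
\]
In all other cases $\Phi(M,K)$ is undefined. Lemma~\ref{le:phi} will show that this is the cell reached by starting $K$ after a trace with maximal events $M$.

\begin{definition}
  A letter $e$ \emph{fits} a set $M$ of tags if
  \begin{itemize}
  \item[(c)] $R_e=i(M)$, and $|x_g|\subseteq F_e$ for all $g\in M$;
  \item[(d)] for every $K\subseteq\Pi_e$, $\Phi(M,K)$ is defined and equal to $x_e\langle i(K),\emptyset\rangle$.
  \end{itemize}
  A trace is \emph{good} if each of its events fits the set of tags of its immediate predecessors.
\end{definition}

Condition (d) prepares $e$ for any subset of its parents being present. Prefixes of good traces are good. By Lemma~\ref{le:letters}(3), the maximal events of a non-empty trace have a $\to$-greatest element, which we call the \emph{leader} of the trace.

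\begin{lemma}\label{le:interval}
  Let $t$ be good. If $f$ and $e$ are incomparable events with $f\to e$, then $\past f\subseteq\past e$. Consequently $t$ is an interval order, and if $m$ is its leader, then $t$ is the disjoint union of $\past m$ and $\max t$.
\end{lemma}

\begin{proof}
  Let $g$ be an immediate predecessor of $f$. By (c), $i_g\in R_f$ and $|x_g|\subseteq F_f$. By (b), $i_g\notin|x_e|$ and $i_e\notin|x_g|$. So neither $g\to e$ nor $e\to g$, and $g$ and $e$ are comparable. As $e\le g$ would give $e<f$, we have $g<e$.

  It follows that the strict pasts of events form a chain under inclusion, which characterizes interval orders. Every non-maximal event lies in $\past f$ for some $f\in\max t$, and $\past f\subseteq\past m$.
\end{proof}

For a good trace $t$ with leader $m$ and $U\subseteq\max t$, define
\[
  \cell(t,U)=x_m\bigl\langle i(U),\;i((\max t)\setminus U)\bigr\rangle,
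\]
and let $\cell(\emptyset,\emptyset)=v$. We think of the events in $U$ as running and of the other events of $t$ as terminated.

\begin{lemma}\label{le:phi}
  Let $t$ be good, $U\subseteq\max t$ and $M=\max(t\setminus U)$. For $g\in M$ and $u\in U$, either $g<u$ and $i_g\in R_u$, or $g$ and $u$ are incomparable and $i_g\notin R_u$. Moreover, $\cell(t,U)=\Phi(\hat M,\hat U)$.
\end{lemma}

\begin{proof}
  Suppose $g<u$. An event strictly between them would lie in $t\setminus U$, contradicting $g\in M$. So $g$ is an immediate predecessor of $u$, and $i_g\in R_u$ by (c). If $g\not<u$, then $g$ and $u$ are incomparable, hence independent, and $i_g\notin R_u$ by Lemma~\ref{le:letters}(2).

  Now $\max t$ consists of $U$ and those $g\in M$ which are below no element of $U$. So the set $L$ of \eqref{eq:L} is the set of tags of $\max t$. If $t$ is empty, we are done. Otherwise, by Lemma~\ref{le:letters}(1), the leader is the only maximal event whose cell contains all colours in $i(L)$.
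\end{proof}

\begin{lemma}\label{le:faces}
  Let $t$ be good and $u\in U\subseteq\max t$. Then
  \[
    \delta^1_{i_u}(\cell(t,U))=\cell(t,U\setminus u),\qquad
    \delta^0_{i_u}(\cell(t,U))=\cell(t\setminus u,U\setminus u).
  \]
\end{lemma}

\begin{proof}
  The first equation is immediate from the definition. For the second, let $m$ be the leader of $t$. If $u\ne m$, then Lemma~\ref{le:interval} shows that $t\setminus u$ has maximal events $(\max t)\setminus u$ and leader $m$. Both sides are then the same face of $x_m$.

  Let $u=m$ and put $K=(\max t)\setminus m$. Then $\hat K\subseteq\Pi_m$, and $(t\setminus m)\setminus K=\past m$ by Lemma~\ref{le:interval}. With $M=\max\past m$, Lemma~\ref{le:phi} and (d) give
  \[
    \cell(t\setminus m,K)=\Phi(\hat M,\hat K)=x_m\langle i(K),\emptyset\rangle.
  \]
  Terminating the colours $i(K\setminus U)$ on both sides and using the first equation, we get
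  \[
    \cell(t\setminus m,U\setminus m)=x_m\langle i(U\setminus m),\,i(K\setminus U)\rangle=\delta^0_{i_m}(\cell(t,U)).\qedhere
  \]
\end{proof}

Let $\lambda(e)\in\Sigma$ be the label of the event $i_e$ in $x_e$. If $f\to e$, put $f\evord e$ or $e\evord f$ according to the event order of $i_f$ and $i_e$ in $x_e$.

\begin{lemma}\label{le:labels}
  Let $t$ be good and $U\subseteq\max t$. Then $u\mapsto i_u$ is an isomorphism from $(U,{\evord},\lambda)$ to the conclist of $\cell(t,U)$.
\end{lemma}

\begin{proof}
  The map is a bijection, so it suffices to compare the two structures on subsets $W\subseteq U$ with one element (for labels) or two elements (for order). Passing to a face does not change the labels or the order of the remaining colours.

  By Lemma~\ref{le:faces}, $\cell(t,W)$ is a face of $\cell(t,U)$. For $g\in(\max t)\setminus W$, both $\cell(t,W)$ and $\cell(t\setminus g,W)$ are faces of $\cell(t,W\cup\{g\})$. Removing such events $g$ one by one, we may assume $\max t=W$. Then $\cell(t,W)=x_e\langle i(W),\emptyset\rangle$ for the $\to$-greatest $e\in W$, and the claim holds by the definition of $\lambda$ and $\evord$.
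\end{proof}

So far we have shown that good traces do nothing which $X$ forbids. The next lemma shows that they do everything which $X$ allows.

\begin{lemma}\label{le:extend}
  Let $t$ be good and $U\subseteq\max t$. Let $x'\in X$ and $a\in\ev(x')$ be such that $\delta^0_a(x')$ is the underlying cell of $\cell(t,U)$. Then there is a letter $e$, independent of all events in $U$, such that $te$ is good and $\cell(te,U\cup\{e\})$ is a colouring of $x'$ in which $a$ has colour $i_e$.
\end{lemma}

\begin{proof}
  Put $s=t\setminus U$ and $M=\max s$. We have $\#M\le d$ by Lemma~\ref{le:letters}(3), and $\#U=\#\ev(x')-1\le d-1$. Hence $\bigcup_{g\in M\cup U}F_g$ has at most $(2d-1)\,2d^2<4d^3$ elements. Choose a colour $j$ outside this set. Let $x$ be the cell $x'$ with $a$ coloured $j$ and the other events coloured as in $\cell(t,U)$. Thus $|x|=i(U)\cup\{j\}$ and $x\langle i(U),\emptyset\rangle=\cell(t,U)$. Define $e$ by
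  \[
    x_e=x,\quad i_e=j,\quad R_e=i(M),\quad F_e=|x|\cup\bigcup_{g\in M\cup U}|x_g|,\quad \Pi_e=\hat U.
  \]

  First, $k_e$ is a tag. We have $R_e\cup|x|\subseteq F_e$ and $\#F_e\le d+(2d-1)d=2d^2$. For $g\in M$ we have $i_g\ne j$, as $i_g\in F_g$. Also $i_g\ne i_u$ for $u\in U$: by Lemma~\ref{le:phi}, either $i_g\in R_u$, while $i_u\notin R_u$, or $g$ and $u$ are independent. So $R_e\cap|x|=\emptyset$.

  Second, $e$ is a letter. The colours of $U$ are distinct, and (a) holds by construction. For (b), let $u\in U$. Then $j\notin F_u\supseteq R_u$, and $R_u\cap i(U)=\emptyset$ by Lemma~\ref{le:letters}(2).

  Third, we compute the past of the new event in $te$. It contains no $u\in U$, since $u\to e$ and $u$ is maximal in $t$. For $g\in M$ we have $i_g\notin|x|$ and $j\notin|x_g|$, so $g$ and $e$ are dependent. Hence the strict past of the new event is $s$, and its set of immediate predecessors is $M$.

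  Finally, $e$ fits $\hat M$. Condition (c) holds by construction. For $K\subseteq U$, Lemma~\ref{le:phi} applied to the prefix $s\cup K$ and Lemma~\ref{le:faces} give
  \[
    \Phi(\hat M,\hat K)=\cell(s\cup K,K)=\delta^0_{i(U\setminus K)}(\cell(t,U))=x\langle i(K),\emptyset\rangle,
  \]
  which is (d). So $te$ is good. Its maximal events are $U\cup\{e\}$, with leader $e$, and therefore $\cell(te,U\cup\{e\})=x$.
\end{proof}

\section{From Traces to Nets}\label{se:nets}

We now build a safe net whose runs are exactly the good traces. For this, a transition has to find its immediate predecessors from the tokens it consumes. We use bounded time-stamps. The special form of our independence relation lets us bound their number in terms of $d$ alone, and this is what makes the net small.

In a trace $t$, the events of any one colour form a chain. For $e\in\Gamma$ and $j\in C$, let $\last_t(e,j)$ be the greatest event of $t$ which has colour $j$ and is dependent with $e$, if there is one. These events are called \emph{visible}, and $\Vis(t)$ is the set of them. Put $n=4d^3(d+1)$.

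\begin{lemma}\label{le:vis}
  Let $t$ be a trace.
  \begin{enumerate}
  \item $\max t\subseteq\Vis(t)$.
  \item If $s$ is a prefix of $t$, then $\Vis(t)\cap s\subseteq\Vis(s)$.
  \item $\#\Vis(t)\le n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A maximal event with letter $e$ is $\last_t(e,i_e)$, showing (1). If $\last_t(e,j)\in s$, then it equals $\last_s(e,j)$, showing (2).

  For (3), fix a colour $j$ occurring in $t$ and let $g$ be the greatest event of that colour. There are three cases for a letter $e$, and we use Lemma~\ref{le:letters}(1) in the last two.
  \begin{itemize}
  \item If $e$ is dependent with $g$, then $\last_t(e,j)=g$.
  \item If $g\to e$, then $j\in|x_e|$, so no letter $h$ of colour $j$ has $e\to h$. As $k_g$ is the only tag of colour $j$ in $\Pi_e$, the letters of colour $j$ independent of $e$ are those with tag $k_g$. So $\last_t(e,j)$ is the same for all such $e$.
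  \item If $e\to g$, then $j\notin|x_e|$, so no letter $h$ of colour $j$ has $h\to e$. The letters $h$ of colour $j$ independent of $e$ are those with $k_e\in\Pi_h$. So $\last_t(e,j)$ depends only on $k_e$, which is one of the at most $d-1$ elements of $\Pi_g$.
  \end{itemize}
  Thus at most $d+1$ events of each colour are visible.
\end{proof}

For an event $g$ of a trace, let
\[
  S(g)=\Vis(\past g)\cup\bigcup_{f\in\Vis(\past g)}\Vis(\past f).
\]
By induction on the order, define the \emph{stamp} $\nu(g)=(i_g,r)$, where $r\ge0$ is least such that no event in $S(g)$ has stamp $(i_g,r)$. Then $r\le n^2+n$, and $\nu(g)$ depends only on the letter and the past of $g$.

\begin{lemma}\label{le:stamps}
  For $f,g\in\Vis(t)$, we have $g<f$ if and only if $\nu(g)\in\nu(\Vis(\past f))$.
\end{lemma}

\begin{proof}
  If $g<f$, then $g\in\Vis(\past f)$ by Lemma~\ref{le:vis}(2).

  Conversely, let $h\in\Vis(\past f)$ with $\nu(h)=\nu(g)$, and assume $g\not<f$. The events $g$ and $h$ have the same colour, and $g\le h$ would give $g<f$. So $h<g$. We show that $h\in S(g)$, which contradicts the choice of $\nu(g)$.

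  If $f<g$, then $f\in\Vis(\past g)$ by Lemma~\ref{le:vis}(2), and we are done. Otherwise, a chain of immediate successors from $h$ to $f$ leaves $\past g$ at some point. So there are dependent events $u\in\past g$ and $u'\notin\past g$ with $h\le u<u'\le f$. Let $w=\last_{\past g}(u',i_u)$, so that $u\le w$ and $w\in\Vis(\past g)$. The events $w$ and $u'$ are dependent, and $u'\notin\past g$ forces $w<u'$. Hence $h\le w<f$. Either $h=w$, or $h\in\Vis(\past w)$ by Lemma~\ref{le:vis}(2) applied to $\past w\subseteq\past f$. In both cases $h\in S(g)$.
\end{proof}

Call the elements of $\Gamma\times C$ \emph{locations}. For an event $g$ and a trace $t$, define the \emph{header}, \emph{table}, \emph{record} and \emph{state} by
\begin{align*}
  \hd(g)&=\bigl(\text{letter of }g,\ \nu(g),\ \nu(\Vis(\past g))\bigr), &
  \tbl_t(e,j)&=\hd(\last_t(e,j)),\\
  \rec(g)&=\bigl(\hd(g),\ \tbl_{\past g}\bigr), &
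  \mu_t(e,j)&=\rec(\last_t(e,j)).
\end{align*}
Here $\tbl_t$ and $\mu_t$ are functions on locations, with value $\nil$ where $\last_t$ is undefined. Let
\[
  \loc(e)=\{(e,j)\mid j\in C\}\cup\{(f,i_e)\mid f\text{ is dependent with }e\}.
\]
That is, $e$ reads the locations of the first kind and writes those of the second. Since letters of equal colour are dependent, we have
\begin{equation}\label{eq:loc}
  \loc(e)\cap\loc(f)=\emptyset\iff e\text{ and }f\text{ are independent}.
\end{equation}

\begin{lemma}\label{le:local}
  Let $t$ be good.
  \begin{enumerate}
  \item The state $\mu_t$ determines the letters of $\max t$.
  \item For each letter $e$, the restriction of $\mu_t$ to $\loc(e)$ determines whether $te$ is good and, if it is, the restriction of $\mu_{te}$ to $\loc(e)$. Outside $\loc(e)$, the states $\mu_t$ and $\mu_{te}$ agree.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{le:stamps}, the maximal elements of any set of visible events can be recognized from the headers of that set. Together with Lemma~\ref{le:vis}(1), this proves (1).

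  For (2), let $g$ be the new event of $te$. Then $\past g$ is the downward closure of the events $\last_t(e,j)$, $j\in C$. So the values $\mu_t(e,j)$ determine the records of the events in $M=\max\past g$. The trace $te$ is good if and only if $e$ fits $\hat M$.

  The state $\mu_{te}$ arises from $\mu_t$ by writing $\rec(g)$ into all locations $(f,i_e)$ with $f$ dependent with $e$. It remains to compute $\rec(g)$. If $M=\emptyset$, then $\tbl_{\past g}$ is $\nil$ everywhere. Otherwise the letters of $M$ determine the leader $m$ of the good trace $\past g$, and $\past g=\past m\cup M$ by Lemma~\ref{le:interval}. Each $h\in M$ is the greatest event of its colour in $\past g$. So $\tbl_{\past g}$ arises from $\tbl_{\past m}$, which is part of $\rec(m)$, by writing $\hd(h)$ into $(f,i_h)$ for all $h\in M$ and all $f$ dependent with $h$. Finally, $\tbl_{\past g}$ lists the headers of $\Vis(\past g)$. These contain the stamps of all events in $S(g)$, and hence determine $\nu(g)$ and $\hd(g)$.
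\end{proof}

We identify a function on locations with its graph, and define a net $N_v$ as follows.
\begin{itemize}
\item The places are the pairs (location, value) which occur in $\mu_t$ for some good $t$.
\item The initial marking is $\mu_\emptyset$.
\item The transitions are the pairs $\tau=(e,\mu_t|_{\loc(e)})$ for which $te$ is good, with
  \[
    \pre\tau=\mu_t|_{\loc(e)},\qquad \tau^\bullet=\mu_{te}|_{\loc(e)}.
  \]
\item Transitions inherit $\lambda$ and $\evord$ from their letters.
\end{itemize}
By Lemma~\ref{le:local}(2), $\tau^\bullet$ does not depend on the choice of $t$.

\begin{lemma}\label{le:net}
  The net $N_v$ is safe, and its reachable markings are the $\mu_s$ for good $s$. Taking letters identifies the steps at $\mu_s$ with the sets $U$ of pairwise independent letters such that $sU$ is good, and firing $U$ leads to $\mu_{sU}$. The relation $\evord$ is an event order on $N_v$.
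\end{lemma}

\begin{proof}
  Let $s$ be good. The marking $\mu_s$ has exactly one token for each location. So the only transition with letter $e$ which can be enabled at $\mu_s$ is $(e,\mu_s|_{\loc(e)})$. By Lemma~\ref{le:local}(2), this pair is a transition precisely when $se$ is good, and firing it gives $\mu_{se}$. The first sentence follows by induction.

  By \eqref{eq:loc}, enabled transitions have disjoint presets precisely when their letters are independent. If $U$ is pairwise independent, then each $u\in U$ has the same past in $sU$ as in $su$. So $sU$ is good if and only if all $su$ are. Firing the step one transition at a time leads to $\mu_{sU}$. The last claim follows from Lemma~\ref{le:labels} applied to $sU$.
\end{proof}

\begin{lemma}\label{le:size}
  There is a polynomial $q$, independent of $X$, such that $N_v$ has size at most $(2\,\#X)^{q(d)}$ and can be computed within that time.
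\end{lemma}

\begin{proof}
  Let $c=4d^3$. There are at most $\theta=\#X\cdot c^d\cdot d\cdot4^c$ tags, so $\#\Gamma\le(\theta+1)^d$. There are at most $\sigma=c(n^2+n+1)$ stamps, and hence at most $\eta=\#\Gamma\cdot\sigma\cdot2^\sigma$ headers.

  List $\Vis(t)$ in an order compatible with $<$. Then $\last_t(e,j)$ is the last entry which has colour $j$ and is dependent with $e$. So $\tbl_t$ is determined by a list of at most $n$ headers, and $\mu_t$ by a list of at most $n$ records. Hence there are at most $\rho=\eta(\eta+1)^n$ records and $(\rho+1)^n$ reachable markings. The net has at most $\#\Gamma\cdot c\,(\rho+1)$ places and $\#\Gamma\cdot(\rho+1)^n$ transitions. All these numbers have the required form. The net is computed by exploring the markings from $\mu_\emptyset$ with the update in the proof of Lemma~\ref{le:local}.
\end{proof}

\section{A Zielonka Theorem for HDAs}

We can now put the two constructions together. By Lemma~\ref{le:net}, the cells of $\sem{N_v}$ are the pairs $(\mu_s,U)$ with $U$ pairwise independent and $sU$ good. Let $p_v(\mu_s,U)\in X$ be the underlying cell of $\cell(sU,U)$.

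\begin{proposition}\label{pr:open}
  $p_v:\sem{N_v}\to X$ is an open precubical map which sends the initial marking to $v$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{le:phi}, $\cell(sU,U)$ depends only on $U$ and the letters of $\max s$. By Lemma~\ref{le:local}(1), these letters depend only on $\mu_s$. So $p_v$ is well defined, and clearly $p_v(\mu_\emptyset,\emptyset)=v$.

  By Lemma~\ref{le:labels}, $p_v$ preserves $\ev$, with $u\in U$ corresponding to the event coloured $i_u$. The faces of $(\mu_s,U)$ in direction $u$ are $(\mu_s,U\setminus u)$ and $(\mu_{su},U\setminus u)$. They are sent to the underlying cells of $\cell(sU\setminus u,U\setminus u)$ and $\cell(sU,U\setminus u)$. So $p_v$ commutes with faces by Lemma~\ref{le:faces}.

  If $\delta^0_a(x')=p_v(\mu_s,U)$, apply Lemma~\ref{le:extend} to $t=sU$. It yields a cell $(\mu_s,U\cup\{e\})$ which is sent to $x'$ and in which $e$ corresponds to $a$. Its lower face in that direction is $(\mu_s,U)$. Hence $p_v$ is open.
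\end{proof}

\begin{theorem}\label{th:main}
  For every finite HDA $X$ there are a finite safe net $N$, initial and accepting cells in $\sem N$, and an open map of HDAs $\sem N\to X$. In particular, $\sem N$ and $X$ are bisimilar and have the same language.

  If all initial cells of $X$ are vertices, then the initial cells of $\sem N$ are the initial markings. If $X$ is pointed, then so is $N$, and the two are ST-bisimilar. For each fixed dimension, $N$ can be computed from $X$ in polynomial time.
\end{theorem}

\begin{proof}
  For each $x\in\bot_X$ take a copy of $N_v$, where $v=\delta^0_{\ev(x)}(x)$. Let $N$ be the disjoint union of these nets, with one initial marking for each copy, which leaves the other copies empty. Presets are non-empty, so $\sem N$ is the disjoint union of the $\sem{N_v}$. The maps $p_v$ combine to an open map $p$.

  By openness, the copy for $x$ has a cell $(\mu_\emptyset,U)$ which is sent to $x$, and $U=\emptyset$ if $x$ is a vertex. Declare one such cell initial for each $x$, and let the accepting cells be $p^{-1}(\top_X)$. Now use Lemmas~\ref{le:open} and~\ref{le:size}.
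\end{proof}

The nets $N_v$ have a special shape. The places of each location form a state machine with one token, so $N_v$ is a relabelled synchronized product of ordinary finite automata. By \eqref{eq:loc} the causal orders of its runs are the good traces, and by Lemma~\ref{le:interval} these are all interval orders.

\begin{corollary}
  The languages of finite HDAs are precisely the languages of the HDAs $\sem N$, for finite safe nets $N$ with arbitrary initial and accepting cells.\qed
\end{corollary}

By the Kleene theorem of \cite{FJSZ24}, these are the rational subsumption-closed languages. Theorem~\ref{th:main} also says something about nets alone. The reachable part of the HDA of a bounded place/transition net without preset-free transitions is finite \cite{ABFHS25}. Hence every such net is ST-bisimilar to a safe one, which is a branching-time counterpart of \cite{BW00}.

We now determine for which equivalences the theorem holds.

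\begin{theorem}\label{th:sharp}
  Let $\#\Sigma\ge1$ and $I\subseteq\{\sqsubseteq,\sqsupseteq,\simeq,\hookleftarrow\}$. Every finite pointed HDA is $I$-bisimilar to a finite pointed safe net if and only if ${\sqsubseteq}\notin I$.
\end{theorem}

\begin{proof}
  If ${\sqsubseteq}\notin I$, use Theorem~\ref{th:main} and Lemma~\ref{le:open}.

  For the converse, take the full cube on three events $a$, $b$, $c$ with arbitrary labels. Write its cells as words in $\{0,*,1\}^3$, and let $000$ be initial. Attach another square $z$ on $a$ and $b$ with $\delta^0_b(z)={*}00$ and $\delta^1_a(z)=1{*}0$; its other two edges and its fourth vertex are new. In the resulting HDA consider the paths
  \begin{align*}
    \alpha&=(000,\ {*}00,\ 100,\ 1{*}0,\ 1{*}{*}),\\
    \alpha_1&=(000,\ {*}00,\ {*}{*}0,\ 1{*}0,\ 1{*}{*}),\\
    \alpha_2&=(000,\ {*}00,\ z,\ 1{*}0,\ 1{*}{*}).
  \end{align*}
  Then $\alpha\sqsubseteq^2\alpha_1$ and $\alpha\sqsubseteq^2\alpha_2$. The path $\alpha_1$ has a $\sqsubseteq^3$-successor, through ${*}{*}{*}$. The path $\alpha_2$ has none, since $z$ is not a face of a $3$-cell.

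  Suppose that ${\sqsubseteq}\in I$ and that there is an $I$-bisimulation with some $\sem N$. It relates $\alpha$ to a path $\beta$. A path of $\sem N$ is determined by its sequence of starts and terminations of transitions, so $\beta$ has at most one $\sqsubseteq^2$-successor $\beta'$. Both $\alpha_1$ and $\alpha_2$ must be related to $\beta'$. From $\alpha_1$ we infer that $\beta'$ has a $\sqsubseteq^3$-successor. Then so has $\alpha_2$, a contradiction.
\end{proof}

\section{Synthesis}

The weaker variants of HDAs in \cite{BDFZ26} are not always bisimilar to nets. For instance, a missing upper face may prevent a running event from terminating, which never happens in a net. In this section we characterize those which are. It suffices to treat ST-automata, and we allow infinite ones.

Let $\mathcal A$ be an ST-automaton whose initial states have empty conclists. Assume that it has finitely many reachable states up to bisimilarity, which is necessary for being bisimilar to a finite net. Let $Q$ be the quotient of its reachable part by bisimilarity. This is a finite ST-automaton which is bisimilar to $\mathcal A$ and has no two distinct bisimilar states.

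A \emph{cube} on a conclist $U$ is a function $\gamma$ which assigns to all disjoint $A,B\subseteq U$ a state $\gamma(A,B)\in Q$ with conclist $U\setminus(A\cup B)$. Its \emph{centre} is $\gamma(\emptyset,\emptyset)$. The cubes form a finite precubical set, with
\[
  \delta_{A,B}(\gamma)(A',B')=\gamma(A\cup A',B\cup B').
\]

\begin{definition}
  A set $Y$ of cubes is \emph{coherent} if it is closed under faces and every $\gamma\in Y$, on $U$ and with centre $q$, satisfies the following:
  \begin{enumerate}
  \item for $\emptyset\ne B\subseteq U$, the state $q$ has exactly one successor under $\terminator UB$, namely $\gamma(\emptyset,B)$;
  \item for $\emptyset\ne A\subseteq U$, there is a transition labelled $\starter UA$ from $\gamma(A,\emptyset)$ to $q$;
  \item for every transition from $q$ to a state $q'$ labelled by a starter $\starter VA$, there is $\gamma'\in Y$ with centre $q'$ and $\delta^0_A(\gamma')=\gamma$.
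  \end{enumerate}
\end{definition}

Unions of coherent sets are coherent, so there is a greatest coherent set $Y_{\mathcal A}$.

\begin{theorem}\label{th:synth}
  For $\mathcal A$ as above, the following are equivalent.
  \begin{itemize}
  \item[(i)] $\mathcal A$ is bisimilar to $\sem N$ for a finite safe net $N$ and some choice of accepting cells.
  \item[(ii)] $\mathcal A$ is bisimilar to an HDA, finite or infinite.
  \item[(iii)] Every initial state of $Q$ is the centre of a cube in $Y_{\mathcal A}$.
  \end{itemize}
  For finite $\mathcal A$ these conditions are decidable, and $N$ can be constructed if it exists. Both take polynomial time if the size of conclists is bounded by a constant.
\end{theorem}

\begin{proof}
  That (i) implies (ii) is trivial.

  Assume (ii), and let $X$ be the HDA. Its initial cells are vertices. We claim that all faces of reachable cells are reachable, and argue by induction along a path. After a downstep there is nothing to prove. After an upstep from $x$ to $y$, the bottom vertex $\delta^0_{\ev(y)}(y)$ is a face of $x$ and hence reachable. From there, any face $\delta_{A,B}(y)$ is reached through $\delta^0_A(y)$.

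  Each reachable cell $x$ is bisimilar to a unique state $[x]$ of $Q$. By the claim, we may define a cube by $\gamma_x(A,B)=[\delta_{A,B}(x)]$. These cubes are closed under faces, since $\delta_{A,B}(\gamma_x)=\gamma_{\delta_{A,B}(x)}$. The transitions leaving $[x]$ are precisely the images of the steps leaving $x$, which gives (1)--(3). So the $\gamma_x$ form a coherent set. Every initial state of $Q$ is $[x]$ for an initial cell $x$, and (iii) follows.

  Assume (iii). Make $Y_{\mathcal A}$ a finite HDA by calling a cube initial or accepting if its centre is. The initial cubes are vertices. By (1) and (2), taking centres maps steps to transitions. By (1) and (3), every transition from the centre of a cube is the image of a step from that cube. So $Y_{\mathcal A}$ is bisimilar to $Q$, hence to $\mathcal A$, and Theorem~\ref{th:main} gives (i).

  If $\mathcal A$ is finite and its conclists have size at most $d$, then $Q$ is computable in polynomial time and there are at most $(\#Q)^{3^d}$ cubes. We obtain $Y_{\mathcal A}$ from the set of all cubes by repeatedly deleting those which lack a face or violate one of (1)--(3).
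\end{proof}

In particular, a pointed HDA is bisimilar to a finite safe net if and only if it has finitely many reachable cells up to bisimilarity. In that case $Q$ has one initial state, so the net is pointed.

We apply this to labelled prime event structures with binary conflict. Such a structure $\mathcal E$ is \emph{regular} \cite{Thi02} if its finite configurations enable boundedly many events and have finitely many futures up to label-preserving isomorphism. Its HDA has as cells the pairs $(\kappa,U)$ of a finite configuration $\kappa$ and a list $U$ of distinct, pairwise concurrent events enabled at $\kappa$. The faces are $\delta_{A,B}(\kappa,U)=(\kappa\cup B,U\setminus(A\cup B))$. The empty configuration is initial, and we let all cells be accepting.

\begin{corollary}\label{co:thia}
  Every regular labelled event structure is ST-bisimilar to a finite pointed safe net.
\end{corollary}

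\begin{proof}
  Let $f$ be an isomorphism between the futures of $\kappa$ and $\kappa'$. Relating $(\kappa\cup D,U)$ to $(\kappa'\cup f(D),f(U))$, for all configurations $D$ of the future of $\kappa$, gives a bisimulation. There are finitely many futures up to isomorphism, and finitely many lists $U$ at each configuration. So the HDA has finitely many cells up to bisimilarity, and Theorem~\ref{th:synth} applies.
\end{proof}

\section{Conclusion}

We have shown that finite HDAs and finite safe Petri nets describe the same behaviours, as long as one observes branching and the overlap of events. The subsumption-closed class in the spectrum of \cite{BDFZ26} thus extends all the way down to safe nets, and between safe nets and HDAs the collapse holds in branching time. Among the transfer conditions of \cite{ZGZ26}, the additional power of HDAs is detected by exactly one: asking whether two events which were executed in sequence could have overlapped.

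Two questions remain. Our nets are of polynomial size in each dimension, but the exponent is a large polynomial in $d$. We do not know whether size $f(d)\cdot(\#X)^{O(1)}$ can be achieved. Further, ordinary nets cannot enforce overlap, so they cannot capture the second class of \cite{BDFZ26}, that of partial HDAs. Nets with inhibitor arcs do give rise to partial HDAs \cite{ABFHS25}, and it would be interesting to find an extension of safe nets which matches that class exactly.

\begin{thebibliography}{99}
\small

\bibitem{ABCFFZ25} A.~Amrane, H.~Bazille, E.~Clement, U.~Fahrenberg, M.~Fortin, and K.~Ziemia\'nski. B\"uchi-Elgot-Trakhtenbrot theorem for higher-dimensional automata. arXiv:2505.10461, 2025.

\bibitem{ABFHS25} A.~Amrane, H.~Bazille, U.~Fahrenberg, L.~H\'elou\"et, and P.~Schlehuber-Caissier. Petri nets and higher-dimensional automata. In \emph{Petri Nets}, 2025. arXiv:2502.02354.

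\bibitem{Bad96} E.~Badouel. Splitting of actions, higher-dimensional automata, and net synthesis. Research report, Inria, 1996.

\bibitem{BGO14} V.~B\'ar\'any, G.~Gottlob, and M.~Otto. Querying the guarded fragment. \emph{Log. Methods Comput. Sci.}, 10(2), 2014.

\bibitem{BDFZ26} H.~Bazille, J.~Dubut, U.~Fahrenberg, and K.~Ziemia\'nski. Variants of higher-dimensional automata. arXiv:2601.17537, 2026.

\bibitem{BW00} E.~Best and H.~Wimmel. Reducing $k$-safe Petri nets to pomset-equivalent $1$-safe Petri nets. In \emph{ICATPN}, LNCS 1825, pages 63--82, 2000.

\bibitem{CC20} J.~Chalopin and V.~Chepoi. A counterexample to Thiagarajan's conjecture on regular event structures. \emph{J. Comput. Syst. Sci.}, 113, 2020. arXiv:1605.08288.

\bibitem{CMZ93} R.~Cori, Y.~M\'etivier, and W.~Zielonka. Asynchronous mappings and asynchronous cellular automata. \emph{Inf. Comput.}, 106(2), 1993.

\bibitem{ELZ26} E.~Erlich, J.~Ledent, and K.~Ziemia\'nski. Algebraic characterization of FO-definable languages of higher-dimensional automata. In \emph{CONCUR}, 2026. arXiv:2605.25253.

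\bibitem{Fah05} U.~Fahrenberg. A category of higher-dimensional automata. In \emph{FoSSaCS}, 2005.

\bibitem{FJSZ24} U.~Fahrenberg, C.~Johansen, G.~Struth, and K.~Ziemia\'nski. Kleene theorem for higher-dimensional automata. \emph{Log. Methods Comput. Sci.}, 20(4), 2024.

\bibitem{FZ24} U.~Fahrenberg and K.~Ziemia\'nski. Myhill-Nerode theorem for higher-dimensional automata. \emph{Fundam. Informaticae}, 2024. arXiv:2210.08298.

\bibitem{vG06} R.~J. van Glabbeek. On the expressiveness of higher dimensional automata. \emph{Theor. Comput. Sci.}, 356(3), 2006.

\bibitem{GV87} R.~J. van Glabbeek and F.~W. Vaandrager. Petri net models for algebraic theories of concurrency. In \emph{PARLE}, 1987.

\bibitem{GV03} R.~J. van Glabbeek and F.~W. Vaandrager. Bundle event structures and CCSP. In \emph{CONCUR}, 2003.

\bibitem{GM10} \'E.~Goubault and S.~Mimram. Formal relationships between geometrical and classical models for concurrency. arXiv:1004.2818, 2010.

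\bibitem{HO03} I.~Hodkinson and M.~Otto. Finite conformal hypergraph covers and Gaifman cliques in finite structures. \emph{Bull. Symb. Log.}, 9(3), 2003.

\bibitem{Kahl21} T.~Kahl. On symmetric higher-dimensional automata and bisimilarity. arXiv:2103.15223, 2021.

\bibitem{KM00} D.~Kuske and R.~Morin. Pomsets for local trace languages: recognizability, logic and Petri nets. In \emph{CONCUR}, LNCS 1877, 2000.

\bibitem{MS97} M.~Mukund and M.~Sohoni. Keeping track of the latest gossip in a distributed system. \emph{Distributed Comput.}, 10(3), 1997.

\bibitem{Ros11} R.~Rosati. On the finite controllability of conjunctive query answering in databases under open-world assumption. \emph{J. Comput. Syst. Sci.}, 77(3), 2011.

\bibitem{Thi02} P.~S. Thiagarajan. Regular event structures and finite Petri nets: a conjecture. In \emph{Formal and Natural Computing}, LNCS 2300, 2002.

\bibitem{Vog99} W.~Vogler. Concurrent implementation of asynchronous transition systems. In \emph{ICATPN}, 1999.

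\bibitem{Zie87} W.~Zielonka. Notes on finite asynchronous automata. \emph{RAIRO Theor. Informatics Appl.}, 21(2), 1987.

\bibitem{ZGZ26} S.~Zouari, R.~J. van Glabbeek, and K.~Ziemia\'nski. Bisimulations and modal logics for higher dimensional automata. In \emph{CONCUR}, 2026. arXiv:2608.14117.

\end{thebibliography}

\end{document}
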